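# Calabi–Yau property of Hopf algebras monoidally equivalent to quantized coordinate rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a split reductive group with simply connected derived subgroup, over an arbitrary field, and let $q$ be any nonzero scalar. We prove that every Hopf algebra $L$ whose comodule category is monoidally equivalent to that of $\mathcal O_q(G)$ is homologically smooth. The twisted Calabi–Yau property therefore passes from $\mathcal O_q(G)$ to $L$ with no hypothesis on $L$. For an arbitrary connected reductive group over an algebraically closed field, the same conclusion holds for $\mathcal O(G)$ if and only if the characteristic does not divide the order of $\operatorname{Pic}(G)$.

## Introduction

Two Hopf algebras are monoidally Morita–Takeuchi equivalent if they have equivalent linear monoidal categories of comodules. As algebras they may be very different. For example, the quantum groups $\mathcal B(E)$, which coact on the Artin–Schelter regular algebras of dimension two, are usually not Noetherian, yet each is equivalent to some $\mathcal O_q(\mathrm{SL}_2)$. Bichon [B1] used this equivalence to show that they are twisted Calabi–Yau (CY). Wang, Yu and Zhang [WYZ] then asked the following.

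**Question 1.** If $H$ is twisted CY, must every Hopf algebra $L$ monoidally Morita–Takeuchi equivalent to $H$ be twisted CY?

They showed that it suffices for $L$ to be homologically smooth. Their main theorem [WYZ, Theorem 4] gives four sufficient conditions for this. Three of them assume $\operatorname{gldim}L<\infty$. The remaining one asks that the trivial Yetter–Drinfeld module over $H$ have a bounded resolution by finitely generated relative projectives.

Zhu [Z] proved that type $\mathrm{FP}_\infty$ is a monoidal invariant and that homological smoothness is not. Ren and Zhu [RZ] proved the invariance of Gorenstein properties, and Bichon [B4] deduced that the two global dimensions agree when both are finite. What remains of Question 1 is thus to decide, from $H$ alone, whether $\operatorname{gldim}L$ is finite. This is known when $H$ is cosemisimple with $S^4=\mathrm{id}$ [B3], and for quantum groups of rank one such as $\mathcal O_q(\mathrm{SL}_2)$, by explicit resolutions [B1, BFG].

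Our main result removes the assumption $\operatorname{gldim}L<\infty$ for quantized coordinate rings of every type. For a split connected reductive group $G$, put $m(G)=|\operatorname{Pic}(G)|$. This is the order of the fundamental group of the derived subgroup.

**Theorem 2** (Theorem 2.5.1). *Let $k$ be any field and $q\in k^\times$. Assume one of the following:*

1. *$m(G)=1$, that is, the derived subgroup of $G$ is simply connected;*
2. *$q$ is not a root of unity;*
3. *$q$ is a root of unity of order prime to $m(G)$, and $m(G)\neq0$ in $k$.*

*Then every Hopf algebra $L$ monoidally Morita–Takeuchi equivalent to $\mathcal O_q(G)$ is homologically smooth, and $\operatorname{gldim}L=\operatorname{gldim}\mathcal O_q(G)$. If $\mathcal O_q(G)$ is twisted CY of dimension $d$, then so is $L$.*

The last hypothesis is that of Question 1. It is known to hold with $d=\dim G$ for $q=1$, and for the usual complex quantum groups at generic $q$ and at good odd roots of unity [BG, BZ, GZ]. The equivalence need not preserve dimensions of comodules, and $L$ need not be Noetherian.

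For $q=1$ the condition is exact. In particular, Question 1 has a negative answer for a commutative $H$ in every positive characteristic.

**Theorem 3** (Theorem 2.5.2). *Let $G$ be a connected reductive group over an algebraically closed field $k$. All Hopf algebras monoidally Morita–Takeuchi equivalent to $\mathcal O(G)$ are twisted CY if and only if $m(G)\ne0$ in $k$. If $m(G)=0$ in $k$, some cocycle deformation of $\mathcal O(G)$ has infinite global dimension.*

The restriction on the order of $q$ cannot be omitted either (Section 3.1). We do not obtain an exact criterion for all pairs $(G,q)$.

The proof replaces the resolution in [WYZ] by a condition in the derived category, which we call Yetter–Drinfeld smoothness. Theorem 2.2.1 lifts this condition from a Borel subgroup to the whole group, given a suitable exceptional collection. For $q=1$ such a collection was constructed by Samokhin and van der Kallen [SK]. Section 2.3 adapts their construction to arbitrary $q$. The choice of modules and the arguments of Lemma 2.3.3 and Proposition 2.3.4 follow theirs. The cohomology vanishing is proved by a recursion on crystal strings, using the technique of Ryom-Hansen [RH].

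## 1. Preliminaries

We work over a field $k$ and use Sweedler's notation. All Hopf algebras have bijective antipode, a property preserved by monoidal Morita–Takeuchi equivalence. Comodules are right comodules unless stated otherwise, and they form the category $\mathcal M^H$.

An algebra $A$ is *homologically smooth* if it has a bounded resolution by finitely generated projective $A^e$-modules. It is *twisted CY of dimension $d$* if, in addition, $\operatorname{Ext}^*_{A^e}(A,A^e)$ is concentrated in degree $d$, where it is $A$ twisted by an automorphism.

### 1.1. Induction

Let $\mathsf D(H)\subset D^b(\mathcal M^H)$ consist of the complexes with finite-dimensional total cohomology. Each is isomorphic to a bounded complex of finite-dimensional comodules. The two duals of such an object $Y$ are written $Y^*$ and $Y^\vee$, with evaluations $Y\otimes Y^*\to k$ and $Y^\vee\otimes Y\to k$.

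For a Hopf algebra map $\pi:H\to\bar H$, restriction of comodules has the right adjoint $\operatorname{ind}=-\square_{\bar H}H$. For $H$-comodules $V,V'$ we have the tensor identity
$$R\operatorname{ind}(V\otimes N\otimes V')\cong V\otimes R\operatorname{ind}(N)\otimes V'.$$
Put $(M\mid N)=R\operatorname{ind}(M\otimes N)$. Adjunction, the tensor identity and the cofreeness of $V\otimes H$ give, for $Y,N\in\mathsf D(\bar H)$,
$$\operatorname{Ext}^*_{\mathcal M^{\bar H}}(Y,N)\cong\operatorname{Ext}^*_{\mathcal M^H}\big(k,(Y^*\mid N)\big),\qquad \operatorname{Ext}^*_{\mathcal M^{\bar H}}(Y,N\otimes H)\cong \mathrm H^*(Y^*\mid N).\tag{1}$$

### 1.2. Yetter–Drinfeld modules

Let $\mathcal{YD}^{\bar H}_H$ be the category of right $H$-modules with an $\bar H$-coaction satisfying
$$\delta(mh)=m_0h_2\otimes\pi(Sh_1)\,m_1\,\pi(h_3).$$
For $\pi=\mathrm{id}$ these are the usual Yetter–Drinfeld modules. The forgetful functor to $\mathcal M^{\bar H}$ has an exact left adjoint $U\mapsto U\boxtimes H$. Here $U\boxtimes H$ is the free module $U\otimes H$ with coaction
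$$u\otimes h\mapsto u_0\otimes h_2\otimes\pi(Sh_1)\,u_1\,\pi(h_3).$$

A monoidal equivalence $F:\mathcal M^H\to\mathcal M^L$ preserves finite-dimensionality and extends to an equivalence $\mathcal{YD}^H_H\to\mathcal{YD}^L_L$. The extension sends $k$ to $k$ and $V\boxtimes H$ to $F(V)\boxtimes L$. See [B1, Theorem 4.4] and [B2, Proposition 1.16, Theorem 6.3].

### 1.3. Quantized coordinate rings

Let $G$ be split connected reductive, with character lattice $X$, positive roots $\Phi^+$, simple roots $\alpha_i$ and Weyl group $W$. We abbreviate $\mu_i=\langle\mu,\alpha_i^\vee\rangle$.

Specialize Lusztig's divided power quantum group [Lu], with generators $E_i^{(n)},F_i^{(n)}$, at $v=q$. We define $\mathcal O_q(G)$ as the Hopf algebra of matrix coefficients of its finite-dimensional $X$-graded modules of type one. Thus $\mathcal O_1(G)=\mathcal O(G)$. Using only the $F_i^{(n)}$ gives $\mathcal O_q(B)$ and a map $\pi:\mathcal O_q(G)\to\mathcal O_q(B)$. Finite-dimensional $\mathcal O_q(B)$-comodules are called $B$-modules. The simple ones are the one-dimensional modules $k_\mu$, $\mu\in X$.

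For the rest of this subsection $G$ is semisimple and simply connected. Adjoining the $E_i^{(n)}$ for a single $i$ to the Borel subalgebra gives a parabolic subalgebra. Call a $B$-module *$i$-integrable* if it extends to this subalgebra, and *$i$-acyclic* if its derived induction to this subalgebra is zero. Transitivity of induction and the tensor identity give
$$(M\mid N)=0\quad\text{if one of $M,N$ is $i$-integrable and the other is $i$-acyclic.}\tag{2}$$

We use the following known facts, valid for all $k$ and $q$.

**(F1)** $R\operatorname{ind}k=k$. This is a case of Kempf's vanishing theorem [APW, RH, Wo].

**(F2)** For $\mu_i\geq0$, let $\nabla_i(\mu)$ be the rank one dual Weyl module, on which $F_j^{(n)}$ acts by zero for $j\neq i$ and $n>0$. The kernel of $\nabla_i(\mu)\to k_\mu$ is $i$-acyclic [APW, §4; RH, §5].

**(F3)** Let $\lambda$ be dominant, and let $\mathcal B$ be the canonical basis of the Weyl module $\Delta(\lambda)$. Give $W\lambda$ the Bruhat order, with least element $\lambda$. The initial direction in the path model is a map $\kappa:\mathcal B\to W\lambda$ with the following properties [Ka, §3; Li, §5; RH, §3].

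- **(a)** The extremal vector of weight $\mu$ has $\kappa=\mu$. The Demazure module that it generates under the $E_j^{(n)}$ has basis $\{b:\kappa(b)\le\mu\}$. This module is stable under the $F_i^{(n)}$ if $\mu_i\le0$.
- **(b)** On an $i$-string of the crystal there are two possibilities. Either $\kappa$ has a constant value $\mu$ with $\mu_i\geq0$, or the top element has $\kappa=\mu$ with $\mu_i>0$ and all the others have $\kappa=s_i\mu$.
- **(c)** The $i$-strings of length at least $l$ span a subspace stable under $E_i^{(n)}$ and $F_i^{(n)}$. In the successive quotients, each string spans a rank one Weyl module.

**(F4)** The graded dual of the divided power algebra generated by the $F_i^{(n)}$ has a basis of ordered monomials in $|\Phi^+|$ dual root vectors. These satisfy the Levendorskii–Soibelman relations over $\mathbb Z[v^{\pm1}]$ [Ki, §4]. Hence every specialization has a filtration whose associated graded algebra is a skew polynomial ring in $|\Phi^+|$ variables.

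## 2. Calabi–Yau property

### 2.1. Yetter–Drinfeld smoothness

**Definition 2.1.1.** Let $\mathcal T(H)$ be the thick subcategory of $D^b(\mathcal{YD}^H_H)$ generated by the $V\boxtimes H$ with $\dim V<\infty$. We call $H$ *Yetter–Drinfeld smooth* if $k\in\mathcal T(H)$.

This holds whenever $H$ has the resolution required in [WYZ, Theorem 4(ii)]. Taking external tensor products shows that $H_1\otimes H_2$ is Yetter–Drinfeld smooth if $H_1$ and $H_2$ are.

**Proposition 2.1.2.** *Let $H$ be Yetter–Drinfeld smooth, and let $L$ be monoidally Morita–Takeuchi equivalent to $H$. Then $L$ is homologically smooth and $\operatorname{gldim}L=\operatorname{gldim}H$. If $H$ is twisted CY of dimension $d$, so is $L$.*

*Proof.* By Section 1.2, $k\in\mathcal T(L)$. Forgetting the coaction shows that $k$ is a perfect complex of $L$-modules. It therefore has a bounded resolution by finitely generated projectives, which for a Hopf algebra is equivalent to homological smoothness [WYZ, §2.1]. The same applies to $H$.

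Equivalent homologically smooth Hopf algebras have the same global dimension [B3, Theorem 8]. If one of them is twisted CY of dimension $d$, so is the other [WYZ, Theorem 2]. ∎

**Lemma 2.1.3.** *Let $H=\bigoplus_{n\ge0}H_n$ be a Hopf algebra graded both as an algebra and as a coalgebra. Suppose that $H_0=k[t_1^{\pm1},\dots,t_r^{\pm1}]$ with the $t_a$ group-like, and that $\operatorname{Tor}^H_*(k,H/H_{>0})$ is finite-dimensional. Then $H$ is Yetter–Drinfeld smooth.*

*Proof.* Since $H$ is free over $H_0$, we have an exact functor
$$-\otimes_{H_0}H:\mathcal{YD}_{H_0}^{H_0}\to\mathcal{YD}_H^H,$$
with the coaction given by the formula of Section 1.2. It sends $V\boxtimes H_0$ to $V\boxtimes H$.

A finite-dimensional $U\in\mathcal{YD}^{H_0}_{H_0}$ is resolved by the Koszul complex of the commuting endomorphisms $u\otimes h\mapsto ut_a\otimes h-u\otimes t_ah$ of $U\boxtimes H_0$. Hence $U\otimes_{H_0}H\in\mathcal T(H)$.

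Iterating the surjections $M\boxtimes H\to M$ gives a resolution $F\to k$ with $F_j=V_j\boxtimes H$, where the $V_j$ are nonnegatively graded comodules. The $H$-submodules generated by the elements of degree at most $n$ form a subcomplex $F^{(n)}$, with terms $(V_j)_{\le n}\boxtimes H$. We have
$$F^{(n)}/F^{(n-1)}\cong C_n\otimes_{H_0}H,$$
where $C_n$ is the degree $n$ part of $F\otimes_HH/H_{>0}$.

Here $C_n$ is a complex in $\mathcal{YD}^{H_0}_{H_0}$, and its homology is the degree $n$ part of $\operatorname{Tor}^H_*(k,H/H_{>0})$. Thus every $F^{(n)}/F^{(n-1)}$ lies in $\mathcal T(H)$, and it is acyclic for large $n$. For large $n$ it follows that $k\cong F^{(n)}\in\mathcal T(H)$. ∎

For a finite abelian group $\Gamma$, a *$\Gamma$-grading* of a Hopf algebra $H'$ will mean an algebra grading $H'=\bigoplus_\chi H'_\chi$ by subcoalgebras, with $S(H'_\chi)=H'_{-\chi}$. A comodule has degree $\chi$ if its coefficients lie in $H'_\chi$.

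**Lemma 2.1.4.** *Let $H'$ be $\Gamma$-graded and Yetter–Drinfeld smooth. Suppose that for each $\chi$ there are finite-dimensional comodules $V,V'$ of degrees $\chi,-\chi$ such that $k$ is a direct summand of $V'\otimes V$. Then $H=H'_0$ is Yetter–Drinfeld smooth.*

*Proof.* Taking the part of comodule degree zero is an exact functor $\mathcal{YD}^{H'}_{H'}\to\mathcal{YD}^H_H$. It sends $k$ to $k$ and $U\boxtimes H'$ to $\bigoplus_\chi U_0\boxtimes H'_\chi$. So it suffices to prove that $U\boxtimes H'_{-\chi}\in\mathcal T(H)$ for finite-dimensional $U$ of degree zero.

This object is a direct summand of $(U\otimes V'\otimes V)\boxtimes H'_{-\chi}$. Let $\tilde V$ be $V$ with coaction $v\mapsto v_0\otimes S^2(v_1)$. Consider
$$(U\otimes V'\otimes V)\boxtimes H'_{-\chi}\to(\tilde V\otimes U\otimes V')\boxtimes H,\qquad y\otimes v\otimes h\mapsto v_0\otimes y\otimes v_1h,$$
where $y\in U\otimes V'$. This map is $H$-linear, and it is colinear because $S(a_2)S^2(a_1)=\varepsilon(a)$. Its inverse is $v\otimes y\otimes h\mapsto y\otimes v_0\otimes S(v_1)h$. The target lies in $\mathcal T(H)$. ∎

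### 2.2. A lifting theorem

**Theorem 2.2.1.** *Let $\pi:H\to\bar H$ be a Hopf algebra map with $\bar H$ Yetter–Drinfeld smooth. Assume the following.*

1. *$R\operatorname{ind}$ maps $\mathsf D(\bar H)$ into $\mathsf D(H)$, and $R\operatorname{ind}k=k$.*
2. *There are $Y_1,\dots,Y_n\in\mathsf D(\bar H)$ with $(Y_a^*\mid Y_a)\cong k$ and $(Y_a^*\mid Y_b)=0$ for $a<b$.*
3. *The objects $Y_a\otimes V$, with $V$ a finite-dimensional $H$-comodule, generate $\mathsf D(\bar H)$ as a triangulated category.*

*Then $H$ is Yetter–Drinfeld smooth.*

*Proof.* **Step 1.** This step is an equivariant form of Beilinson's resolution of the diagonal. Let $\mathcal K$ be the category of $\bar H$-bicomodules $M$ with a bicolinear right action $M\otimes H\to M$. Let $\mathcal S\subset D^b(\mathcal K)$ be the thick subcategory generated by the objects $U'\otimes U\otimes H$, where $U'$ is a finite-dimensional left comodule and $U$ is a finite-dimensional right comodule. In this step, $\operatorname{Ext}$ is taken in right $\bar H$-comodules.

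*Claim. If $M\in D^b(\mathcal K)$ and every $\operatorname{Ext}^*(Y_a,M)$ is finite-dimensional, then $M\in\mathcal S$.*

The objects of $\mathcal S$ have this finiteness property, by (1) and assumption 1. Suppose that $\operatorname{Ext}^*(Y_b,M)=0$ for $b<a$, and choose an injective resolution $I$ of $M$ in $\mathcal K$. The forgetful functor to bicomodules has the exact left adjoint $-\otimes H$. So the terms of $I$ are injective bicomodules, and hence injective right comodules.

Therefore $C=\operatorname{Hom}^\bullet_{\mathcal M^{\bar H}}(Y_a,I)$ is a complex of left comodules with finite-dimensional cohomology $\operatorname{Ext}^*(Y_a,M)$. Evaluation followed by the action gives a morphism
$$C\otimes Y_a\otimes H\longrightarrow I$$
of complexes in $\mathcal K$, whose source lies in $\mathcal S$. By (1),
$$\operatorname{Ext}^*(Y_b,C\otimes Y_a\otimes H)\cong\mathrm H^*(C)\otimes\mathrm H^*(Y_b^*\mid Y_a).$$
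This is zero for $b<a$. For $b=a$ it surjects onto $\operatorname{Ext}^*(Y_a,M)$, since a cocycle $c$ lifts to $y\mapsto c\otimes y\otimes1$. The surjection is bijective by dimension. Thus the cone $M'$ satisfies $\operatorname{Ext}^*(Y_b,M')=0$ for all $b\le a$.

After $n$ steps we may assume that $\operatorname{Ext}^*(Y_a,M)=0$ for every $a$. For a finite-dimensional $H$-comodule $V$, the map $m\otimes v\mapsto mv_1\otimes v_0$ identifies $M\otimes V$ with $M^{\oplus\dim V}$ as a complex of right comodules. Hence
$$\operatorname{Ext}^*(Y_a\otimes V,M)=\operatorname{Ext}^*(Y_a,M\otimes V^\vee)=0.$$
By assumption 3, $\operatorname{Ext}^*(U,M)=0$ for every finite-dimensional comodule $U$. If $M$ were nonzero, a simple subcomodule of its lowest nonzero cohomology would contradict this. The claim follows.

The object $U\otimes\bar H$ of $\mathcal K$, with $\dim U<\infty$, is cofree of finite rank as a right comodule. So the claim gives $U\otimes\bar H\in\mathcal S$.

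**Step 2.** Replacing the two coactions by $m\mapsto m_0\otimes S(m_{-1})m_1$ defines an exact functor $\mathcal K\to\mathcal{YD}^{\bar H}_H$. It sends $U\otimes\bar H$ to $U\boxtimes\bar H$. It sends $U'\otimes U\otimes H$ to $(U'\otimes U)\boxtimes H$, where $U'$ is made a right comodule by the antipode.

Let $\mathcal T'\subset D^b(\mathcal{YD}^{\bar H}_H)$ be the thick subcategory generated by the $U\boxtimes H$ with $\dim U<\infty$. By Step 1, it contains every $U\boxtimes\bar H$ with $\dim U<\infty$. Since $k\in\mathcal T(\bar H)$, restricting the action along $\pi$ gives $k\in\mathcal T'$.

**Step 3.** For $M\in\mathcal{YD}^{\bar H}_H$, the formula
$$(m\otimes x)h=mh_2\otimes S(h_1)xh_3$$
preserves $M\square_{\bar H}H$ and makes it an object of $\mathcal{YD}^H_H$. Injective objects of $\mathcal{YD}^{\bar H}_H$ are injective comodules, because $-\boxtimes H$ is exact. So $R\operatorname{ind}$ lifts to a functor $D^+(\mathcal{YD}^{\bar H}_H)\to D^+(\mathcal{YD}^H_H)$. The lift can be computed with resolutions whose terms are injective as comodules, and it sends $k$ to $k$.

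There is a natural morphism of Yetter–Drinfeld modules
$$\operatorname{ind}(U)\boxtimes H\to\operatorname{ind}(U\boxtimes H),\qquad (u\otimes x)\otimes h\mapsto(u\otimes h_2)\otimes S(h_1)xh_3.\tag{3}$$
The map $c\otimes h\mapsto h_2\otimes\pi(Sh_1)c\,\pi(h_3)$ identifies $\bar H\boxtimes H$ with the cofree comodule $H\otimes\bar H$. Its inverse is $h\otimes c\mapsto\pi(S^2h_1)c\,\pi(S^{-1}h_3)\otimes h_2$. Under this identification, (3) for $U=\bar H$ becomes the same bijection with $\pi=\mathrm{id}$.

Hence, for every injective $U$, the comodule $U\boxtimes H$ is injective and (3) is an isomorphism. Taking injective resolutions gives
$$R\operatorname{ind}(U\boxtimes H)\cong R\operatorname{ind}(U)\boxtimes H$$
for all $U$. By assumption 1, $R\operatorname{ind}$ therefore maps $\mathcal T'$ into $\mathcal T(H)$. Thus $k\in\mathcal T(H)$. ∎

### 2.3. Modules over the quantum Borel subalgebra

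In this subsection $G$ is semisimple and simply connected. We verify assumptions 1–3 of Theorem 2.2.1 for $\mathcal O_q(G)\to\mathcal O_q(B)$.

Let $\nabla(\lambda)$ be the contravariant dual of $\Delta(\lambda)$, with the basis dual to $\mathcal B$. By (F3a), each Bruhat order ideal $J\subset W\lambda$ gives a quotient $B$-module of $\nabla(\lambda)$ with basis $\kappa^{-1}(J)$. Let $P(\mu)$ be the quotient for $J=\{\nu\le\mu\}$, and let $Q(\mu)\subset P(\mu)$ be the submodule with basis $\kappa^{-1}(\mu)$. These are quantum forms of the modules studied in [vdK].

The weights of both modules lie in $\mu+\mathbb N\Phi^+$, so $k_\mu$ is a submodule of each. The extremal weights of $P(\mu)$ are the $\nu\le\mu$, and the only extremal weight of $Q(\mu)$ is $\mu$.

**Lemma 2.3.1.** *Let $\mu\in X$ and $s=s_i$.*

1. *If $\mu_i\le0$, then $P(\mu)$ is $i$-integrable.*
2. *If $\mu_i=0$, then $Q(\mu)$ is $i$-integrable. If $\mu_i>0$, there is an exact sequence $0\to Q(s\mu)\to\tilde Q\to Q(\mu)\to0$ with $\tilde Q$ $i$-integrable.*
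3. *If $\mu_i<0$, then $Q(\mu)$ and the kernel of $P(\mu)\to P(s\mu)$ are $i$-acyclic.*
4. *If $\mu_j\in\{0,-1\}$ for all $j$, then $Q(\mu)=k_\mu$.*

*Proof.* The maximal elements $\nu$ of an $s$-stable order ideal have $\nu_i\le0$. By (F3a), such an ideal gives an $i$-integrable quotient of $\nabla(\lambda)$. This proves 1. For $\mu_i\ge0$, both $J=\{\nu\le s\mu\}$ and $J\setminus\{\mu,s\mu\}$ are $s$-stable order ideals. This proves 2.

For 3, take the module $\tilde Q$ with basis $\kappa^{-1}\{\mu,s\mu\}$. Filter it first by weights modulo $\mathbb Z\alpha_i$, and then by the length of $i$-strings. By (F3c), the layers are sums of modules $\nabla_i(\eta)$. By (F3b), the induced layers of $Q(\mu)$ are sums of kernels of maps $\nabla_i(\eta)\to k_\eta$. These are $i$-acyclic by (F2).

The kernel of $P(\mu)\to P(s\mu)$ is filtered by the $Q(\nu)$ with $\nu\le\mu$ and $\nu\not\le s\mu$. The lifting property of the Bruhat order gives $\nu_i<0$ for all such $\nu$, so this kernel is $i$-acyclic too.

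For 4, the set $\kappa^{-1}(\mu)$ is a union of $j$-strings when $\mu_j=0$. When $\mu_j=-1$, it is a union of $j$-strings with their tops removed. In both cases the character of $Q(\mu)\otimes k_{-\mu}$ is $s_j$-invariant. It is thus $W$-invariant and supported in $\mathbb N\Phi^+$, so it is supported at $0$. ∎

Let $\omega_j$ be the fundamental weights. The *Steinberg weights* [St] are
$$e_w=w\theta_w,\qquad\theta_w=\sum_{j:\,w\alpha_j<0}\omega_j\qquad(w\in W).$$
The element $w$ is minimal in its coset modulo the stabilizer of $\theta_w$. Consequently
$$N(w):=\{\beta\in\Phi^+:w^{-1}\beta<0\}=\{\beta\in\Phi^+:\langle e_w,\beta^\vee\rangle<0\}.$$

**Proposition 2.3.2.** *We have $(P(-e_v)\mid Q(e_w))=0$ unless $N(w)\subset N(v)$. Moreover $(P(-e_w)\mid Q(e_w))\cong k$.*

*Proof.* Write $T(\mu,\nu)=(P(\mu)\mid Q(\nu))$. Suppose $\mu_i<0$, and put $s=s_i$. By (2) and Lemma 2.3.1,
$$T(\mu,\nu)=0\ \text{ if }\nu_i<0,\qquad T(\mu,\nu)\cong T(s\mu,\nu)\ \text{ if }\nu_i=0.$$
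If $\nu_i>0$, take the module $\tilde Q$ attached to $\nu$. Then $T(\mu,\nu)\cong(P(\mu)\mid\tilde Q)\cong(P(s\mu)\mid\tilde Q)$, so there is a triangle
$$T(s\mu,s\nu)\to T(\mu,\nu)\to T(s\mu,\nu)\to.\tag{4}$$

Say that $\beta\in\Phi^+$ is a *witness* for $(\mu,\nu)$ if $\langle\mu,\beta^\vee\rangle\le0$ and $\langle\nu,\beta^\vee\rangle<0$. We show that a witness forces $T(\mu,\nu)=0$, by induction on $\mu$ in the Bruhat order.

If $\mu$ is dominant, then $\mu_j=0$ for every $j$ in the support of $\beta$, and $\nu_j<0$ for one such $j$. Then (2) applies.

Otherwise choose $i$ with $\mu_i<0$. We may assume $\nu_i\geq0$, so that $\beta\ne\alpha_i$. Then $s\beta$ is a witness for $(s\mu,s\nu)$. Put $c=\langle\alpha_i,\beta^\vee\rangle$. The identities
$$\langle s\mu,\beta^\vee\rangle=\langle\mu,\beta^\vee\rangle-c\mu_i,\qquad\langle\nu,s\beta^\vee\rangle=\langle\nu,\beta^\vee\rangle-c\nu_i$$
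show that $(s\mu,\nu)$ has the witness $\beta$ if $c\le0$, and the witness $s\beta$ if $c>0$. This completes the induction. Any element of $N(w)\setminus N(v)$ is a witness for $(-e_v,e_w)$, so the first assertion follows.

We prove the second assertion by descending induction on $\ell(w)$. If $e_w$ is antidominant, then $P(-e_w)=k_{-e_w}$, and $Q(e_w)=k_{e_w}$ by part 4 of Lemma 2.3.1. The assertion is then (F1).

Otherwise choose $i$ with $(e_w)_i>0$. The root $w^{-1}\alpha_i$ is positive. It is not simple, since otherwise it would be orthogonal to $\theta_w$. Hence $\theta_{sw}=\theta_w$ and $e_{sw}=se_w$.

We have $N(sw)=sN(w)\sqcup\{\alpha_i\}$. If $N(w)\subset N(sw)$, then $sN(w)=N(w)$, so $s$ fixes $\sum_{\beta\in N(w)}\beta=\rho-w\rho$, where $\rho=\sum_j\omega_j$. This gives $\langle\rho,w^{-1}\alpha_i^\vee\rangle=1$, contradicting that $w^{-1}\alpha_i$ is not simple. Thus $T(-e_{sw},e_w)=0$ by the first assertion. Now (4) gives $T(-e_w,e_w)\cong T(-e_{sw},e_{sw})\cong k$. ∎

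Put $Q_w=Q(e_w)$ and $D_w=P(-e_w)^\vee$, so that $D_w^*=P(-e_w)$. There are natural maps
$$D_w\twoheadrightarrow k_{e_w}\hookrightarrow Q_w.$$
The weights of both modules are weights of $\nabla(\theta_w)$. Their extremal weights are $\ge e_w$, because negation reverses the Bruhat order.

Fix a $W$-invariant Euclidean norm on $X\otimes\mathbb R$. Write $\eta\prec\lambda$ if $|\eta|<|\lambda|$, or if the norms agree and $0\ne\lambda-\eta\in\mathbb N\Phi^+$. This partial order is well founded.

**Lemma 2.3.3.** *Choose $M_w\in\{D_w,Q_w\}$ for each $w$. The objects $M_w\otimes\nabla(\tau)$, with $\tau$ dominant, generate $\mathsf D(\mathcal O_q(B))$ as a triangulated category. The cone of $D_v\to Q_v$ lies in the triangulated subcategory generated by those with $w\ne v$.*

*Proof.* Put $\xi=\theta_w+\tau$. We first show that $w\xi$ has multiplicity one in $M_w\otimes\nabla(\tau)$, and that all other weights are $\prec w\xi$.

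Let $\eta,\eta'$ be weights of the two factors, and choose $y\in W$ with $y^{-1}(\eta+\eta')$ dominant. Both $\theta_w-y^{-1}\eta$ and $\tau-y^{-1}\eta'$ lie in $\mathbb N\Phi^+$. Hence $|\eta+\eta'|<|\xi|$ unless $\eta=y\theta_w$ and $\eta'=y\tau$.

In that case $y\theta_w\ge w\theta_w$. Since $w$ is minimal in its coset, $y\ge w$, and so $w\xi-y\xi\in\mathbb N\Phi^+$. If $y\xi=w\xi$, then $w^{-1}y$ fixes both $\theta_w$ and $\tau$, so $\eta=e_w$ and $\eta'=w\tau$. This proves the statement about weights.

Every $\lambda\in X$ has the form $w(\theta_w+\tau)$ with $\tau$ dominant: take $w$ minimal such that $w^{-1}\lambda$ is dominant. By induction along $\prec$, the module $k_\lambda$ lies in the triangulated subcategory generated by the $M_w\otimes\nabla(\tau)$ with $w(\theta_w+\tau)\preceq\lambda$. This proves generation.

The kernel and cokernel of $D_v\to Q_v$ have only weights $\prec e_v$, whereas $v(\theta_v+\tau)\succeq e_v$ for every dominant $\tau$. So $M_v$ is not needed to generate them. ∎

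**Proposition 2.3.4.** *The map $\mathcal O_q(G)\to\mathcal O_q(B)$ satisfies assumptions 1–3 of Theorem 2.2.1.*

*Proof.* Number $W$ as $w_1,\dots,w_n$ by nondecreasing length, and write $D_a,Q_a$ for $D_{w_a},Q_{w_a}$. By Proposition 2.3.2, $(D_a^*\mid Q_b)$ is $0$ for $a<b$ and is $k$ for $a=b$. Since $D_1=k$, every $R\operatorname{ind}Q_b$ is $k$ or $0$. Assumption 1 now follows from Lemma 2.3.3, the tensor identity and (F1).

Let $V$ range over the finite-dimensional $\mathcal O_q(G)$-comodules. Let $\mathcal P_a$ be the triangulated subcategory generated by the $D_b\otimes V$ with $b\le a$, and let $\mathcal Q_a$ be that generated by the $Q_b\otimes V$ with $b>a$. Then
$$(M^*\mid N)=0\qquad\text{for }M\in\mathcal P_a,\ N\in\mathcal Q_a.$$
In particular $\operatorname{Hom}(\mathcal P_a,\mathcal Q_a)=0$, by (1). Together the two subcategories generate, by Lemma 2.3.3, so they form a semiorthogonal decomposition.

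Define $Y_a$ by the triangle
$$A_a\to D_a\to Y_a\to,\qquad A_a\in\mathcal P_{a-1},\quad Y_a\in\mathcal Q_{a-1}.$$
Then $Y_a\in\mathcal P_a\cap\mathcal Q_{a-1}$, so $(Y_a^*\mid Y_b)=0$ for $a<b$. By induction, the $Y_b\otimes V$ with $b\le a$ generate $\mathcal P_a$. This gives assumption 3.

The map $D_a\to Q_a$ factors through a map $Y_a\to Q_a$, whose cone $C$ lies in $\mathcal Q_{a-1}$. By Lemma 2.3.3 and the octahedral axiom, $C$ also lies in the subcategory generated by $\mathcal P_{a-1}$ and $\mathcal Q_a$. Its component in $\mathcal P_{a-1}$ must vanish, so $C\in\mathcal Q_a$. Therefore
$$(Y_a^*\mid Y_a)\cong(D_a^*\mid Y_a)\cong(D_a^*\mid Q_a)\cong k.\qquad∎$$

### 2.4. Deformations of infinite global dimension

In this subsection $k$ is algebraically closed.

**Proposition 2.4.1.** *Let $H'\to K'$ be a surjection of $\Gamma$-graded Hopf algebras, with $K'$ finite-dimensional and $\operatorname{ind}$ exact. Suppose that $K'$ is not cosemisimple and has a simple comodule $V$ with $(\dim V)^2=\dim K'_0$. Then some cocycle deformation of $H=H'_0$ has infinite global dimension.*

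*Proof.* Put $K=K'_0$ and $A=\operatorname{End}V=V\otimes V^\vee$. The dual Hopf algebra $K'^*$ acts on $A$ by $h\cdot a=h_1aS(h_2)$, through its quotient $K^*$. The image of $A\#K^*\to\operatorname{End}_kA$ contains all left multiplications. It also contains all right multiplications, because $S(h_1)(h_2\cdot a)=aS(h)$ and $K'^*$ maps onto $A$. This map is therefore surjective, and bijective by dimension. Thus $A$ is a $K$-Galois object.

Galois objects over finite-dimensional Hopf algebras are cleft [KC], so $A\cong{}_\sigma K$ for a 2-cocycle $\sigma$. In particular $A$ is a projective $K'$-comodule. So is $V$, being a direct summand of $A\otimes V$.

Pull $\sigma$ back to $H$. Then $Z=\operatorname{ind}A=A\square_KH\cong{}_\sigma H$ is an $H$-Galois object. By [Sc, §3], the cocycle deformation $L=H^\sigma$ is isomorphic to $(Z\otimes Z^{op})^{\mathrm{co}H}$.

Consider the category ${}_Z\mathcal M^H_Z$ of $Z$-bimodules in $\mathcal M^H$. By the structure theorem for Hopf modules, each object $M$ is isomorphic to $Z\otimes M^{\mathrm{co}H}$ as a left $Z$-module, and $M\mapsto M^{\mathrm{co}H}$ is exact and faithful. This functor commutes with direct sums and is represented by $Z\otimes Z$. Hence $Z\otimes Z$ is a compact projective generator, and the category is equivalent to that of $L$-modules.

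Next, $\operatorname{ind}:\mathcal M^{K'}_A\to\mathcal M^{H'}_Z$ has the left adjoint $-\otimes_ZA$. By the tensor identity, the unit is invertible on the objects $U\otimes Z$ with $U\in\mathcal M^{H'}$. It is then invertible everywhere, by right exactness. Moreover $\operatorname{ind}$ is faithful, since the $K'$-comodule $H'$ maps onto the generator $K'$. So $\operatorname{ind}$ is an equivalence. Composing it with the Morita equivalence $-\otimes V^\vee$ gives
$$\mathcal M^{K'}\simeq\mathcal M_Z^{H'},\qquad U\otimes V\mapsto U\otimes Z\quad(U\in\mathcal M^{H'}).$$

Let $P$ be the image of $k$ under this equivalence. The functor
$$P\otimes_Z-:\ {}_Z\mathcal M^H_Z\to\mathcal M^{H'}_Z\simeq\mathcal M^{K'}$$
preserves direct sums. It is exact, because the objects of its source are free left $Z$-modules. It sends $Z$ to $k$, and it sends $Z\otimes Z$ to the projective comodule $P\otimes V$.

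If $\operatorname{gldim}L$ were finite, $k$ would thus have finite projective dimension over the Frobenius algebra $K'^*$. It would then be projective, and $K'$ would be cosemisimple. ∎

The next lemma is a group scheme analogue of the almost commuting pairs of [BFM].

**Lemma 2.4.2.** *Let $\operatorname{char}k=p>0$, and let $\mu_p$ be a central subgroup scheme of a simply connected semisimple group $G_{sc}$. There is a subgroup scheme $\Theta\subset G_{sc}$ of order $p^3$ whose centre is this $\mu_p$ and which has a simple module of dimension $p$.*

*Proof.* First take $G_{sc}=\mathrm{SL}_p$. The matrices $\operatorname{diag}(1,t,\dots,t^{p-1})$ with $t\in\mu_p$, together with the cyclic permutation matrix, generate a subgroup $\mu_p\times\mathbb Z/p$ of $\mathrm{PGL}_p$. Let $\Theta$ be its preimage in $\mathrm{SL}_p$. The coordinate lines of $k^p$ have distinct weights and are permuted transitively. So $k^p$ is simple, and the centre of $\Theta$ consists of the scalars.

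For odd $p$ we have $\Theta=(\mu_p\times\mu_p)\rtimes\mathbb Z/p$. The power maps on $\mu_p\times\mu_p$ show that every automorphism of the centre extends to $\Theta$. For $p=2$ this is trivially true.

In general, write the inclusion as $t\mapsto\prod_j\alpha_j^\vee(t)^{c_j}$ with $c_j\in\mathbb Z/p$. Centrality means that $\sum_jc_j\langle\alpha_i,\alpha_j^\vee\rangle=0$ for all $i$. We claim that each connected component $J$ of the subdiagram $\{j:c_j\ne0\}$ has type $A_{p-1}$.

- Let $p=2$. If $|J|>1$, then $J$ has an end node $i$ whose neighbour $j$ satisfies $\langle\alpha_i,\alpha_j^\vee\rangle=-1$. This forces $c_j=0$, a contradiction.
- Let $p$ be odd. It divides the Cartan determinant of $J$. So $J$ has type $A_{n-1}$ with $p\mid n$, or type $E_6$ with $p=3$. In type $E_6$ the equations force $c_j=0$ at the branch node. In type $A_{n-1}$ they give $c_j=jc_1$, so $n=p$.

Thus $\mu_p$ lies in a subgroup $\prod_J\mathrm{SL}_p$ and projects isomorphically onto the centre of each factor. Embed $\Theta$ diagonally, twisting each factor by a suitable automorphism. ∎

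### 2.5. Main results

Let $G$ be split connected reductive. Let $G_{sc}$ be the simply connected cover of its derived subgroup, and let $T_0$ be its maximal central torus. Put
$$G'=G_{sc}\times T_0,\qquad N=\ker(G'\to G),\qquad \Gamma=X(N).$$
Then $\mathcal O_q(G')=\mathcal O_q(G_{sc})\otimes\mathcal O(T_0)$ is $\Gamma$-graded by the classes of weights modulo $X$, and its degree zero part is $\mathcal O_q(G)$. The quotient of $\Gamma$ by the image of $X(T_0)$ is $X(N\cap G_{sc})\cong\operatorname{Pic}(G)$.

**Theorem 2.5.1.** *Suppose that each degree in $\Gamma$ contains a finite-dimensional $\mathcal O_q(G')$-comodule of nonzero quantum dimension. Then $\mathcal O_q(G)$ is Yetter–Drinfeld smooth, and the conclusions of Theorem 2 hold. This hypothesis is satisfied in each of the three cases of Theorem 2.*

*Proof.* Let $B$ be the Borel subgroup of $G_{sc}$. The Hopf algebra $\bar H=\mathcal O_q(B)$ is graded by height, and $\bar H_0$ is the group algebra of the weight lattice. We have $\bar H=R\#\bar H_0$. Here $R$ is the graded dual algebra of (F4), up to passing to the opposite algebra and twisting by a bicharacter. By (F4),
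$$\operatorname{Tor}_*^{\bar H}(k,\bar H/\bar H_{>0})=\operatorname{Tor}_*^R(k,k)$$
is finite-dimensional. Lemma 2.1.3 shows that $\bar H$ is Yetter–Drinfeld smooth.

By Theorem 2.2.1 and Proposition 2.3.4, $\mathcal O_q(G_{sc})$ is Yetter–Drinfeld smooth. Lemma 2.1.3 also applies to $\mathcal O(T_0)$, so $\mathcal O_q(G')$ is Yetter–Drinfeld smooth. If $V$ has nonzero quantum dimension, then $k$ is a direct summand of $V^\vee\otimes V$. Lemma 2.1.4 and Proposition 2.1.2 now give the first assertion.

The degrees containing a comodule of nonzero quantum dimension form a subgroup $\Sigma\subset\Gamma$, which contains the image of $X(T_0)$. So $|\Gamma/\Sigma|$ divides $m(G)$. This settles case 1. In case 2, every Weyl module has nonzero quantum dimension, by Weyl's formula.

In case 3, suppose that $\chi$ has prime order $r$ in $\Gamma/\Sigma$, and let $V$ be a Weyl module of degree $\chi$. The pivotal element acts on the weight $\eta$ by an integer power $t(\eta)$ of $q$. Put
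$$f(x)=\prod_\eta\big(1+t(\eta)x\big),$$
where $\eta$ runs over the weights of $V$ with multiplicity.

The $j$-th exterior power of the character of $V$ is $W$-invariant, so it is an integer combination of Weyl characters of degree $j\chi$. The coefficient of $x^j$ in $f$ is the same combination of quantum dimensions, and hence vanishes unless $r\mid j$.

Since $r\mid m(G)$, we have $r\neq\operatorname{char}k$. So there is a primitive $r$-th root of unity $\zeta\in\bar k$, and $f(\zeta x)=f(x)$. Then $\zeta$ is a ratio of two of the $t(\eta)$, and therefore a power of $q$. Thus $r$ divides the order of $q$, a contradiction. Hence $\Sigma=\Gamma$. ∎

**Theorem 2.5.2.** *Let $G$ be a connected reductive group over an algebraically closed field $k$. The following are equivalent.*

1. *Every Hopf algebra monoidally Morita–Takeuchi equivalent to $\mathcal O(G)$ is twisted CY.*
2. *Every cocycle deformation of $\mathcal O(G)$ has finite global dimension.*
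3. *$m(G)\ne0$ in $k$.*
4. *$\mathcal O(G)$ is Yetter–Drinfeld smooth.*

*In that case all these Hopf algebras have CY dimension $\dim G$.*

*Proof.* The implication 3 ⇒ 4 is Theorem 2.5.1 with $q=1$. Since $G$ is smooth with trivial canonical bundle, $\mathcal O(G)$ is CY of dimension $\dim G$. So Proposition 2.1.2 gives 4 ⇒ 1 and the last assertion. The implication 1 ⇒ 2 is clear.

To prove 2 ⇒ 3, suppose that $p=\operatorname{char}k$ divides $m(G)$. Then $N\cap G_{sc}$ contains a copy of $\mu_p$. Take $\Theta$ and its simple module $V$ from Lemma 2.4.2. Since $N$ is central, $\Theta\cap N=\mu_p$. The central character of $V$ extends to $N$, so $V$ extends to the finite group scheme $\Theta N$.

Put $K'=\mathcal O(\Theta N)$. This is a $\Gamma$-graded quotient of $\mathcal O(G')$, and $K'_0=\mathcal O(\mu_p\times\mathbb Z/p)$ has dimension $p^2=(\dim V)^2$. It is not cosemisimple, because $\Theta N$ has the quotient $\mathbb Z/p$. Induction from a finite subgroup scheme is exact [J, I.5.13]. Proposition 2.4.1 shows that 2 fails. ∎

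## 3. Examples

### 3.1. Example 1

Let $k$ be algebraically closed. We show that *all Hopf algebras monoidally Morita–Takeuchi equivalent to $\mathcal O_q(\mathrm{PGL}_2)$ are homologically smooth if and only if $q+q^{-1}\ne0$.*

The standard comodule $V$ of $\mathcal O_q(\mathrm{SL}_2)$ has quantum dimension $q+q^{-1}$. So the condition is sufficient, by Theorem 2.5.1. In characteristic 2 it fails only for $q=1$, where Theorem 2.5.2 applies.

Suppose then that $\operatorname{char}k\ne2$ and $q^2=-1$. Let $g$ act on the weight $n$ by $q^n$, with
$$\Delta E=E\otimes1+g\otimes E,\qquad \Delta F=F\otimes g^{-1}+1\otimes F.$$
We have $E^2=F^2=0$. The operator $x=E+Fg$ satisfies
$$\Delta x=x\otimes1+g\otimes x,\qquad g^4=1,\qquad gx=-xg,\qquad x^2=\frac{g^2-1}{q-q^{-1}}.$$
These relations define an eight-dimensional Hopf algebra $u'$. We obtain a map of $\mathbb Z/2$-graded Hopf algebras $\mathcal O_q(\mathrm{SL}_2)\to K'=u'^*$.

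The module $V$ is simple, since $x$ interchanges its two $g$-eigenlines. The central element $g^2$ therefore splits $u'$ as $u\times\operatorname{End}V$, where $u$ is Sweedler's four-dimensional algebra, which is not semisimple.

By the first paragraph of the proof of Proposition 2.4.1, $u$ acts faithfully on $V\otimes V^\vee$. So $u'$ acts faithfully on $V\oplus(V\otimes V^\vee)$, and the map to $K'$ is surjective. Induction is exact, because $\operatorname{ind}(M)\otimes V\cong\operatorname{ind}(M\otimes V)$ and tensoring with the projective module $V$ splits every short exact sequence. Proposition 2.4.1 now gives a cocycle deformation of infinite global dimension.

### 3.2. Example 2

Case 1 of Theorem 2 applies, for every field and every $q$, to
$$\mathrm{GL}_n,\quad \mathrm{SL}_n,\quad \mathrm{Sp}_{2n},\quad \mathrm{Spin}_n$$
and the simply connected exceptional groups. Theorem 2.5.1 applies to $\mathcal O_q(\mathrm{PGL}_n)$ whenever $1+q^2+\dots+q^{2n-2}\ne0$, by taking tensor powers of the standard comodule.

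Over an algebraically closed field of characteristic $p>0$, Question 1 has a positive answer for $\mathcal O(\mathrm{PGL}_n)$ exactly when $p\nmid n$. For $\mathcal O(\mathrm{SO}_n)$ with $n\geq3$, it has a positive answer exactly when $p\ne2$.

Over an algebraically closed field, the quantum dimension hypothesis of Theorem 2.5.1 is thus necessary when $q=1$ and when $G=\mathrm{PGL}_2$. We do not know whether it is necessary in general.
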